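\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Minimum dissipation and delay of information propagation in arrays of locally coupled cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast a bit can be sent through an array of locally coupled cells that evolve by incoherent jumps. A general argument shows that covering a distance of $n$ cells in a time $\tau$ produces an entropy at least of order $n^2/(\Gamma\tau)$, where $\Gamma$ bounds the jump rate of a cell. This holds for every array size, local interaction and encoding, with or without a clock. An edge-driven array that receives work $W$ (in units of $kT$) at its input therefore has a delay at least of order $n^2/(\Gamma W)$. A frustrated Ising loop with no metastable states attains this delay for all $W$ from a constant up to $n$. For fan-out trees we find the effective length that replaces $n$, and attain the bound up to a logarithmic amount of work per output.
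\end{abstract}

\maketitle

Ground state computing proposes to process data with arrays of bistable cells that interact only with their neighbors~\cite{Lent93,Bandyopadhyay94}. A cell on the edge is switched and held, the array relaxes, and the answer is read at another edge. Anantram and Roychowdhury~\cite{AR} asked how long the relaxation takes. They argued that a uniform wire cannot avoid metastable states, and that the boundary between switched and unswitched cells (a \emph{kink}) advances only by a random walk. They estimated a delay of order $n^2$ for $n$ cells, supported the estimate by simulations, and found fan-out to be worse still. Their argument follows one kink in one design. It leaves open what can be gained, and at what price, from nonuniform couplings, a wider array, a redundant code or a clock~\cite{Lent97}.

Later and related work settles parts of this question. Light-cone bounds give a delay of order $n$ regardless of energy~\cite{Hayes,Poulin}. Under detailed balance, the dynamic critical exponent is at least two~\cite{Masaoka}; this concerns the spectral gap of an undriven system. Communication has no minimum energy cost if it may be arbitrarily slow~\cite{Landauer96}, and Brownian computers dissipate in proportion to their speed~\cite{Bennett}. A cost for moving information has been postulated~\cite{Grover}, and calculated for particular media~\cite{Bryant,Luo}. General bounds for thermodynamic channels~\cite{Lahiri,Freitas} do not involve distance. Finally, optimal transport bounds the entropy production by the squared distance between the initial and final distributions, divided by the total number of jumps~\cite{VanVu}. This gives a cost quadratic in length when a single progress coordinate is assumed~\cite{Tanabe}. In a general array it does not, because the number of jumps grows with the volume and the intermediate cells may end where they began. To our knowledge, no lower bound of order $n^2/\tau$ was known for arbitrary locally coupled arrays.

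We prove such a bound in the first part of the paper. In the second part we construct an edge-driven wire that attains it up to a constant factor, and then treat fan-out. Energies are in units of $kT$ and entropies in units of $k$.

Consider a finite connected graph in which each vertex has at most $z$ neighbors. Vertex $0$ is the input and holds a fixed, uniformly random bit $B=\pm1$. The other $N$ vertices are cells, each with any finite number of states. A configuration $x$ lists the input value $b$ and the states of all cells. It evolves as a continuous-time Markov chain, subject to three assumptions:
\begin{itemize}
\item[(i)] A jump $x\to x'$ changes one cell $j$. Its rate $w_t(x,x')$ depends only on $t$ (piecewise continuously), on the old and new states of $j$, and on the states of the neighbors of $j$.
\item[(ii)] The total jump rate of each cell is at most $\Gamma$.
\item[(iii)] At $t=0$ the cells are jointly independent of $B$. Their distribution is otherwise arbitrary.
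\end{itemize}
Detailed balance is not required. Time-dependent rates allow any clock and any input waveform, and (iii) allows fuel to be stored in the array beforehand.

Let $P_t$ be the distribution of $x$, let $\langle\cdot\rangle$ denote its average, and let $\phi(x,x')=P_t(x)w_t(x,x')$ be the probability flux. The entropy production~\cite{Schnakenberg}, averaged over the two inputs and resolved by cell, is
\begin{equation}
\sigma_j(t)=\sum_{(x,x')_j}\phi(x,x')\ln\frac{\phi(x,x')}{\phi(x',x)}\ge0,\qquad
\Sigma_j=\int_0^\tau\sigma_j\,dt,\qquad \Sigma=\sum_j\Sigma_j .
\end{equation}
Here $(x,x')_j$ runs over ordered pairs that differ only at cell $j$. We assume $\Sigma<\infty$, since the lower bounds are otherwise trivial.

To measure the signal held by a set $S$ of cells, let $m_S(x)$ be the conditional mean of $B$ given their states, set to zero on states of zero probability. Define
\begin{equation}
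V(S,t)=\langle m_S^2\rangle=\max_g\,\bigl[1-\langle(B-g)^2\rangle\bigr],
\label{eq:V}
\end{equation}
where $g$ ranges over $[-1,1]$-valued functions of the cells in $S$. Clearly $V$ increases with $S$. The output is a set $O$ of cells at graph distance $n$ from the input. We say that a signal $v>0$ is delivered at time $\tau$ if $V(O,\tau)\ge v$. If a decoder recovers $B$ from $O$ with error probability $\epsilon<1/2$, then $1-2\epsilon\le\langle|m_O|\rangle$, so we may take $v=(1-2\epsilon)^2$.

Our main result is that \emph{every array obeying} (i)--(iii) \emph{that delivers a signal $v$ at time $\tau$ satisfies}
\begin{equation}
\Sigma\ \ge\ \frac38\,\frac{vL^2}{L+4\Gamma\tau},\qquad L=\frac{n}{ez}.
\label{eq:main}
\end{equation}
\emph{For a single-file wire one may take $L=n$. In any array, if $v\ge2^{-n}$, then}
\begin{equation}
\Sigma\,\tau\ \ge\ \frac{v\,n^2}{16e^2z^2\,\Gamma}.
\label{eq:main2}
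\end{equation}
Neither bound depends on $N$ or on the number of states of a cell. The proof has three steps. We show that signal enters a region only at its boundary, bound the rate of entry at each boundary cell, and average over a random family of regions.

The first step is to differentiate Eq.~(\ref{eq:V}). The functions under the maximum are uniformly Lipschitz in $t$, so $V(S,\cdot)$ is Lipschitz. For almost every $t$, its derivative equals that of the maximizing function, with $g=m_S$ held fixed. The master equation then gives $\partial_tV(S,t)=\sum_{j\in S}F_j$, where
\begin{equation}
F_j=\sum_{(x,x')_j}\phi(x,x')\left[(b-m_S(x))^2-(b-m_S(x'))^2\right].
\label{eq:F}
\end{equation}
Let $\partial S$ consist of the cells of $S$ that have a neighbor outside $S$; the input counts as outside. If $j\in S\setminus\partial S$, the rates of $j$ depend only on the cells in $S$. Averaging over $b$ with those cells fixed turns the bracket into $-[m_S(x')-m_S(x)]^2$. Hence
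\begin{equation}
F_j\le0\qquad\text{for } j\in S\setminus\partial S.
\label{eq:interior}
\end{equation}

The second step is to show that, for every $j\in S$ and every $\lambda>0$,
\begin{equation}
F_j\ \le\ \lambda\,\bigl[V(S,t)-V(S\setminus j,t)\bigr]+\frac43\Bigl(1+\frac{2\Gamma}{\lambda}\Bigr)\sigma_j .
\label{eq:boundary}
\end{equation}
This resembles known bounds on information flow in terms of entropy production and Fisher information~\cite{Horowitz,Otsubo,Matsumoto}. What matters here is that the first term is a difference of $V$, so that it can telescope across the array.

Write $m=m_S$ and $\tilde m=m_{S\setminus j}$, and put
\begin{equation}
u(x)=(b-\tilde m)^2-(b-m)^2=(m-\tilde m)(2b-m-\tilde m)\le4 .
\end{equation}
A jump of $j$ leaves $\tilde m$ unchanged, so the bracket in Eq.~(\ref{eq:F}) equals $u(x')-u(x)$. Exchanging $x$ and $x'$ in the first of these two terms gives
\begin{equation}
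F_j=\sum_{(x,x')_j}\bigl[\phi(x',x)-\phi(x,x')\bigr]u(x).
\end{equation}
Let $\psi(s)=e^s-1-s\ge0$. For $p,q\ge0$ and real $s$, Young's inequality reads
\begin{equation}
(p-q)s\le p\ln(p/q)-p+q+q\,\psi(s).
\end{equation}
Apply it with $p=\phi(x',x)$, $q=\phi(x,x')$ and $s=u(x)/\kappa$, where $\kappa>4/3$, and sum over pairs. The terms $-p+q$ cancel, and (ii) bounds the last term, so that
\begin{equation}
F_j\le\kappa\sigma_j+\kappa\Gamma\langle\psi(u/\kappa)\rangle
\le\kappa\sigma_j+\frac{\Gamma\langle u^2\rangle}{2(\kappa-4/3)} .
\label{eq:young}
\end{equation}
The second inequality uses $\psi(s)\le s^2/[2(1-s_0/3)]$ for $s\le s_0=4/\kappa<3$. This follows from $\psi(s)\le s^2/2$ when $s\le0$, and from $k!\ge2\cdot3^{k-2}$ in the power series when $s>0$.

With the cells of $S$ fixed, the mean of $(2B-m-\tilde m)^2$ is
\begin{equation}
4(1-m^2)+(m-\tilde m)^2\le5+2|m|-3m^2\le\tfrac{16}{3}.
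\end{equation}
Since $\tilde m$ is a conditional mean of $m$, we also have $\langle(m-\tilde m)^2\rangle=V(S,t)-V(S\setminus j,t)$. Therefore $\langle u^2\rangle\le\frac{16}{3}[V(S,t)-V(S\setminus j,t)]$. Choosing $\kappa=\frac43(1+2\Gamma/\lambda)$ in Eq.~(\ref{eq:young}) proves Eq.~(\ref{eq:boundary}).

The third step is the choice of regions. In a single-file wire we could sum over the tails of the wire. In a wider array a flat cut has many boundary cells, and their differences $V(S)-V(S\setminus j)$ need not add up to anything small. For example, if the bit is stored as the parity of those cells, each difference equals one. We therefore remove the cells one at a time, in random order.

Fix numbers $\ell_j>0$. In an auxiliary time $\theta$, unrelated to $t$, start with $S$ equal to the set of all cells, and remove each $j\in\partial S$ at rate $1/\ell_j$. Stop at the time $\theta_O$ when a cell of $O$ is first removed. The removed set follows Richardson's growth model~\cite{Richardson}. Equivalently, give the cells independent exponential delays with means $\ell_j$; then $\theta_O$ is the least total delay along a path from the input to $O$. Let $L_\ell$ be the mean of $\theta_O$, and let $\mu(S)$ be the mean time spent in the state $S$ before $\theta_O$. Then
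\begin{equation}
\sum_S\mu(S)=L_\ell,\qquad \sum_{S:\,j\in\partial S}\mu(S)\le\ell_j .
\label{eq:mu}
\end{equation}
The second relation holds because its left side, divided by $\ell_j$, is the probability that $j$ is removed.

Put $U(S,t)=\min\{V(S,t),v\}$ and $\Phi(t)=\sum_S\mu(S)U(S,t)$. By (iii), $\Phi(0)=0$. Every $S$ with $\mu(S)>0$ contains $O$, so $\Phi(\tau)=vL_\ell$. For almost every $t$,
\begin{equation}
\partial_tU(S,t)\le\sum_{j\in\partial S}\left\{\frac{\lambda}{\ell_j}\bigl[U(S,t)-U(S\setminus j,t)\bigr]+\frac43\Bigl(1+\frac{2\Gamma\ell_j}{\lambda}\Bigr)\sigma_j\right\}.
\label{eq:U}
\end{equation}
When $V(S,t)<v$, this follows from Eqs.~(\ref{eq:interior}) and (\ref{eq:boundary}), with $\lambda/\ell_j$ in place of $\lambda$. Otherwise $U(S,\cdot)$ is at its maximum, so the left side vanishes, while the right side is nonnegative.

Multiply Eq.~(\ref{eq:U}) by $\mu(S)$ and sum over $S$. The quantity $\mu(S)/\ell_j$ is the probability that the removal $S\to S\setminus j$ occurs. The first terms therefore sum to $\lambda$ times the mean total decrease of $U(\cdot,t)$ during the removal process, which is at most $\lambda v$. The second terms are controlled by Eq.~(\ref{eq:mu}). Integrating over $0\le t\le\tau$, we obtain
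\begin{equation}
vL_\ell\ \le\ \lambda v\tau+\frac43\sum_j\ell_j\Bigl(1+\frac{2\Gamma\ell_j}{\lambda}\Bigr)\Sigma_j
\label{eq:master}
\end{equation}
for all positive $\lambda$ and $\ell_j$. All of our lower bounds come from this inequality.

Take $\ell_j=1$ and $\lambda=L_\ell/(2\tau)$. This gives Eq.~(\ref{eq:main}) with $L_\ell$ in place of $L$. The right side of Eq.~(\ref{eq:main}) increases with $L$, so it remains to bound $L_\ell$ from below. In a single-file wire, $L_\ell=n$. In general, at most $z^n$ self-avoiding paths of $n$ cells leave the input, and the delays on any one of them sum to at most $\theta$ with probability at most $\theta^n/n!$. Thus
\begin{equation}
\Pr(\theta_O\le\theta)\le(\theta/\theta_*)^n,\qquad \theta_*=\frac{(n!)^{1/n}}{z}\ge\frac{n+1}{ez},
\label{eq:fpp}
\end{equation}
where we used $(n+1)^n/n!=\prod_{k=1}^n(1+1/k)^k\le e^n$. It follows that
\begin{equation}
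L_\ell\ge\int_0^{\theta_*}\bigl[1-(\theta/\theta_*)^n\bigr]d\theta=\frac{n\theta_*}{n+1}\ge\frac{n}{ez},
\end{equation}
which proves Eq.~(\ref{eq:main}).

To deduce Eq.~(\ref{eq:main2}) we use the usual light cone~\cite{Hayes}. Run the two inputs from the same initial cell states, using the same rate-$\Gamma$ Poisson clocks and the same random numbers to select jumps. A cell can first disagree between the two runs only when its clock rings while a neighbor disagrees. Disagreement is thus confined to the removed set of the growth model at $\theta=\Gamma t$. Now $\langle|m_O|\rangle$ is the total variation distance between the two output distributions. By Eq.~(\ref{eq:fpp}),
\begin{equation}
v\le\langle|m_O|\rangle\le\Pr(\theta_O\le\Gamma\tau)\le(\Gamma\tau/L)^n,\qquad L=n/(ez).
\label{eq:cone}
\end{equation}
If $v\ge2^{-n}$, then $L\le2\Gamma\tau$, and Eq.~(\ref{eq:main2}) follows from Eq.~(\ref{eq:main}).

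Consider now an edge-driven array. Its rates are independent of time and obey detailed balance with respect to $\pi_b\propto e^{-E_b}$, where $E_b$ is the energy at input $b$. The cells start in $\pi_-$, and the input is either left alone or switched to $+$. The work of switching, in excess of the equilibrium free energy difference, is the relative entropy $W=D(\pi_-\|\pi_+)$. No entropy is produced for $b=-$. For $b=+$, the entropy produced is the decrease of the relative entropy to $\pi_+$, which is at most $W$. Hence $\Sigma\le W/2$, and for $v\ge2^{-n}$,
\begin{equation}
\tau\ \ge\ \frac{v\,n^2}{8e^2z^2\,\Gamma W}.
\label{eq:edge}
\end{equation}
When the input supplies a few $kT$, the quadratic delay estimated in Ref.~\cite{AR} is thus unavoidable in \emph{every} design. No assumption about kinks or metastable states is needed.

We next show that Eq.~(\ref{eq:edge}) is attained. The cells are now Ising spins $s_j=\pm1$ with heat-bath dynamics: a flip that changes the energy by $\Delta E$ has rate $\Gamma/(1+e^{\Delta E})$. A metastable state is a configuration, other than the ground state, whose energy no single flip lowers. We will prove the following. \emph{For every $n\ge2$ and $\ln2\le h\le n$, there is an edge-driven array with $z=3$, no metastable states and $W\le2h$, whose output cell is at distance $n$ and is wrong with probability at most $2e^{-h}$ at each time}
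\begin{equation}
t\ \ge\ \tau=\frac{18\,n^2}{\Gamma h}.
\label{eq:upper}
\end{equation}

The construction combines two existing ideas. Progressively weaker couplings have been suggested as a way to give a wire a direction~\cite{Bandyopadhyay94}, and a frustrated ring always contains a kink~\cite{Morgan}. With both, the input can push an existing kink and never has to pay for creating one. Arrange $2n$ cells in a loop with one inverting bond, let cell $n$ be the output, and take
\begin{gather}
E_b=-h\,b\,s_1-\sum_{i=1}^{2n-1}K_is_is_{i+1}+K_{2n}s_{2n}s_1,\nonumber\\
K_i=K+\tfrac12f(2n-i),\qquad f=h/n\le1,\qquad K=h+\ln n+2 .
\end{gather}
Reversing all spins exchanges the two inputs. Their free energies are therefore equal, and $W\le2h$.

The number of broken (unsatisfied) bonds is always odd, and breaking bond $i$ costs $2K_i$. There are $4n$ states $(c,i)$ with a single broken bond. In such a state, $s_1=\dots=s_i=c$ and the remaining spins equal $-c$. Label it by $y=i$ if $c=-b$, and by $y=2n+i$ if $c=b$. Because $2h=2nf$, its energy is
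\begin{equation}
E_b=\text{const}-fy,\qquad y=1,\dots,4n.
\label{eq:slope}
\end{equation}
The single flips between these states are $y\leftrightarrow y+1$ and $4n\leftrightarrow1$. The output equals $b$ whenever $y\ge3n$.

There are no metastable states. If some bond $i<2n$ is broken, flipping cell $i+1$ lowers the energy by at least $2K_i-2K_{i+1}=f$. Otherwise the state is $y=2n$, which descends to $y=2n+1$, or the ground state $y=4n$.

To bound the delay, first forbid the flips that create two more broken bonds, and let $\hat\pi_\pm$ be the equilibria restricted to the $4n$ states. Without the transition $4n\leftrightarrow1$, the dynamics is a walk with reflecting ends and rates $p=\Gamma/(1+e^{-f})$ and $q=\Gamma-p$. Its nonzero relaxation rates are $p+q-2\sqrt{pq}\cos(\pi k/4n)$, with $1\le k<4n$. Restoring that transition only increases the Dirichlet form. The spectral gap therefore satisfies
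\begin{equation}
\gamma\ge\Gamma\Bigl[1-\frac1{\cosh(f/2)}\Bigr]\ge\Gamma\,\frac{f^2/8}{1+f^2/8}\ge\frac{\Gamma f^2}{9},
\end{equation}
so that $\gamma\tau\ge2h$. Since $\hat\pi_-/\hat\pi_+\le e^{2h}$, the initial $\chi^2$ divergence from $\hat\pi_+$ is at most $e^{2h}$. The total variation distance at time $\tau$ is then at most $\frac12e^{h-\gamma\tau}\le\frac12e^{-h}$. Also $\hat\pi_+(y<3n)\le e^{-fn}=e^{-h}$, as the shift $y\to y+n$ in Eq.~(\ref{eq:slope}) shows.

It remains to allow extra kinks. A configuration is fixed by $s_1$ and its set of broken bonds. Comparing weights with the ground state, the equilibrium probability of three or more broken bonds is at most
\begin{equation}
2e^{2K}\sum_{k\ge3}\frac{(2ne^{-2K})^k}{k!}\le8n^3e^{-4K}\equiv\delta_1 .
\end{equation}
Creating a pair costs at least $4K-2h$, so it occurs before time $\tau$ with probability at most $\delta_2=2n\Gamma\tau e^{2h-4K}$. The true distribution at time $\tau$ is thus within $\frac12e^{-h}+2\delta_1+\delta_2$ of $\pi_+$ in total variation, and this distance cannot increase later. In $\pi_+$ the output is wrong with probability at most $e^{-h}+\delta_1$. Our choice of $K$ gives $3\delta_1+\delta_2\le76e^{-8}e^{-h}<\frac12e^{-h}$, so the total error is at most $2e^{-h}$. For $b=-$ the array stays in equilibrium, where the same bound holds. This proves the claim.

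Equations (\ref{eq:cone}), (\ref{eq:edge}) and (\ref{eq:upper}) together determine the least delay of an edge-driven array. For fixed $z\ge3$, error probability at most $1/4$, $n\ge3$ and a work budget $W\ge2\ln8$, it is
\begin{equation}
\tau_{\min}=\Theta\Bigl(\frac{n^2}{\Gamma\min\{W,n\}}\Bigr).
\label{eq:law}
\end{equation}
This runs from the random-walk time at $W\sim1$ to ballistic propagation at $W\sim n$. The absence of metastable states does not contradict Ref.~\cite{AR}, which assumed uniform couplings and an intermediate state inside each cell flip. It shows that removing all metastable states still leaves the delay (\ref{eq:law}).

Finally, we turn to fan-out. Let the array be a tree rooted at the input, which has the single neighbor $1$. The $N_o$ leaves are the outputs, and $n$ is now the greatest number of cells on a path from the input to a leaf. Starting from the leaves, define an effective length by
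\begin{equation}
\Lambda_j=1+\Bigl(\sum_{i\ \text{child of}\ j}\Lambda_i^2\Bigr)^{1/2},\qquad \Lambda=\Lambda_1 .
\end{equation}
Lengths add along a wire and add in quadrature at a branch. A trunk of $r_0$ cells feeding $N_o$ branches of $r$ cells has $\Lambda=r_0+r\sqrt{N_o}$. We show that \emph{delivering a signal $v$ to each leaf at time $\tau$ requires}
\begin{equation}
\Sigma\ \ge\ \frac38\,\frac{v\Lambda^2}{n+4\Gamma\tau}.
\label{eq:treelow}
\end{equation}
\emph{Conversely, let $0<\epsilon<1/2$, $\nu=\lceil\ln(2/\epsilon)\rceil$ and $\Gamma\tau\ge2e\nu n$. Then there are edge-driven Ising couplings on the tree, with no metastable states, for which each leaf errs with probability at most $\epsilon$ at time $\tau$, and}
\begin{equation}
W\ \le\ \frac{4e\nu\Lambda^2}{\Gamma\tau}+2N_o\ln\frac{2\Gamma\tau}{\epsilon}.
\label{eq:treeup}
\end{equation}

Both statements rest on one optimization. Assign numbers $a_i>0$ to the subtree rooted at $j$, such that $\sum1/a_i\le\rho$ along every path from $j$ to a leaf. The least possible value of $\sum_ia_i$ is $\Lambda_j^2/\rho$. This is clear for a leaf. In general, setting $1/a_j=r$ costs $1/r+\sum_{\text{children}}\Lambda_i^2/(\rho-r)$ by induction, and the minimum of this is $\Lambda_j^2/\rho$, at $r=\rho/\Lambda_j$. If $j$ has a single child $i$, the minimizer has $1/a_i=(\rho-r)/\Lambda_i=1/a_j$. The optimal $a_j$ is therefore constant along each unbranched segment.

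For the lower bound, fix a leaf and apply Eq.~(\ref{eq:master}) with $\ell_j=1/(\Sigma_j+\eta)$ on its path, where $\eta>0$, and with $\ell_j\to0$ elsewhere. In a tree, $L_\ell$ is the sum of the $\ell_j$ on the path. Hence
\begin{equation}
vL_\ell\le\lambda v\tau+\tfrac43\bigl(n+2\Gamma L_\ell/\lambda\bigr).
\end{equation}
Choosing $\lambda=16\Gamma/(3v)$ and letting $\eta\to0$ gives
\begin{equation}
\sum_{j\in\text{path}}\frac1{\Sigma_j}\ \le\ \frac{8(n+4\Gamma\tau)}{3v}.
\label{eq:series}
\end{equation}
Every cell on the path must therefore dissipate, and the reciprocals $1/\Sigma_j$ add like resistances in series. The optimization with $a_j=\Sigma_j$ now yields Eq.~(\ref{eq:treelow}).

For the upper bound, let $a_j$ be the minimizer for the whole tree at $\rho=1$, so that $\sum_ja_j=\Lambda^2$. Put
\begin{equation}
\xi=\frac{\Gamma\tau}{e\nu}-n\ge\frac{\Gamma\tau}{2e\nu},\qquad A=\frac12\ln\frac{2\Gamma\tau}{\epsilon}.
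\end{equation}
Call a cell \emph{plain} if it has exactly one child; fewer than $2N_o$ cells are not plain. Set $f_j=a_j/\xi$ for plain cells and $f_j=a_j/\xi+A$ for the others. With $j'$ the parent of $j$ and $s_0=b$, take
\begin{equation}
E_b=-\sum_jK_js_js_{j'},\qquad K_j=f_j+\sum_{i\ \text{child of}\ j}K_i .
\end{equation}
Any cell that disagrees with its parent lowers the energy by at least $2f_j$ on flipping, so there are no metastable states. Moreover $W\le2K_1=2\sum_jf_j$, which gives Eq.~(\ref{eq:treeup}).

To bound the error, we use linear inequalities in the manner of Glauber's solution of the chain~\cite{Glauber}. Heat-bath dynamics resamples each spin at rate $\Gamma$. Call a spin wrong if it differs from $b$, and put $\delta=e^{-2A}$. For a plain cell $j$ with child $i$, let $\alpha_j=1/(1+e^{-2f_j})$. The resampled spin is wrong with probability $\alpha_j$ if only its parent is wrong, and $1-\alpha_j$ if only its child is wrong. If neither is wrong, the probability is at most $\delta$, since $K_j\ge A$. For any other cell, the probability is at most $\delta$ whenever the parent is right, and we set $\alpha_j=1$. The error probabilities $q_j(t)$, with $q_0=0$, thus satisfy
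\begin{equation}
\dot q_j\le\Gamma\bigl[\delta+\alpha_jq_{j'}+(1-\alpha_j)q_i-q_j\bigr].
\end{equation}
Apart from $\Gamma\delta$, the right side is the generator of a walk that steps to the parent at rate $\Gamma\alpha_j$, steps to the child at rate $\Gamma(1-\alpha_j)$, and is absorbed at the input. Its semigroup preserves positivity. Hence $q_j(\tau)$ is at most $\Gamma\tau\delta=\epsilon/2$ plus the probability that the walk from $j$ survives until $\tau$.

Let $t_j$ be the mean time for this walk to reach $j'$ from $j$. Then $\Gamma t_j=1$ for cells that are not plain, while $\alpha_j\Gamma t_j=1+(1-\alpha_j)\Gamma t_i$ for plain cells. For the latter, $2\alpha_j-1=\tanh(a_j/\xi)$ and $a_i=a_j$. Induction from the leaves gives
\begin{equation}
\Gamma t_j\le\coth(a_j/\xi)\le1+\xi/a_j .
\end{equation}
Summing along a path, the mean absorption time from any cell is at most $(n+\xi)/\Gamma=\tau/(e\nu)$. Applying Markov's inequality to $\nu$ successive intervals of length $\tau/\nu$ bounds the survival probability by $e^{-\nu}\le\epsilon/2$. Thus $q_j(\tau)\le\epsilon$, from any initial state.

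Since $W\ge2\Sigma$, Eqs.~(\ref{eq:treelow}) and (\ref{eq:treeup}) match up to a constant factor at fixed $\epsilon$ whenever the first term of Eq.~(\ref{eq:treeup}) dominates. We have not determined whether its logarithmic term is necessary, and we do not claim that our numerical constants are optimal.

In summary, moving a bit across $n$ locally coupled cells in a time $\tau$ produces an entropy at least of order $n^2/(\Gamma\tau)$, whatever the design. For edge-driven arrays this fixes the optimal delay, Eq.~(\ref{eq:law}), which a loop without metastable states attains. Fan-out likewise needs no metastable states, and its cost is governed by the effective length $\Lambda$.

\noindent
{\it Note:} Adiabatically clocked arrays~\cite{Lent97}, which lay outside the analysis of Ref.~\cite{AR}, obey Eq.~(\ref{eq:main}) as long as they evolve by incoherent jumps. Coherent or inertial transport is not covered. Weak interaction tails, such as those of a screened capacitance network, can be included as follows. Suppose that (ii) and (iii) hold, and that the rates of each cell differ from rates obeying (i) by at most $\eta\Gamma$ in total. Equation (\ref{eq:boundary}) made no use of locality, while Eq.~(\ref{eq:interior}) becomes $F_j\le4\eta\Gamma$. This adds $4\eta N\Gamma\tau L_\ell$ to the right side of Eq.~(\ref{eq:master}). If $4\eta N\Gamma\tau\le v/2$, the choice $\ell_j=1$ and $\lambda=L_\ell/(4\tau)$ gives $\Sigma\ge3vL^2/[16(L+8\Gamma\tau)]$. On a finite-dimensional lattice whose rates depend exponentially weakly on distant cells, the condition is met by treating cells within a distance of order $\ln(N\Gamma\tau/v)$ as neighbors. Only powers of this logarithm are then lost.

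\end{document}
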